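\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}(d,\RR)}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SO}{\mathcal{S}_{\OO}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\fr}{\mathfrak}
\newcommand{\wh}{\widehat}

\title[Compactly supported atoms]{Compactly supported atoms for integrably admissible dilation groups}
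\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integrably admissible dilation groups whose polynomially weighted coorbit spaces have atomic decompositions generated by a compactly supported function. Such atoms exist if and only if the complement of the essential frequency support is an algebraic set and the dual action is proper with polynomial bounds. For groups with finitely many components, the second condition is equivalent to a spectral condition on the Lie algebra. For completely reducible groups, it follows from the first. Every irreducibly admissible group is shown to have a smooth, compactly supported admissible vector. Moreover, it either has compactly supported atoms for all polynomial weights, or no non-zero compactly supported function lies in any $\Co(L^p)$ with $p<2$. The second alternative occurs in dimension three. For groups containing an expansive matrix, the atoms can be chosen to satisfy the Calder\'on condition exactly.
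\end{abstract}

\maketitle

\section{Introduction}

Every closed subgroup $H$ of $\GL$ gives rise to a continuous wavelet transform. The affine group $G=\RR^d\rtimes H$ is represented on $L^2(\RR^d)$ by
\[
\pi(x,h)f=|\det h|^{-1/2}f(h^{-1}(\cdot-x)),
\]
and the transform with wavelet $\psi$ is $W_\psi f(g)=\langle f,\pi(g)\psi\rangle$. It is an isometry into $L^2(G)$, in which case $\psi$ is called \emph{admissible}, precisely when the Calder\'on condition
\begin{equation}\label{eq:calderon}
\int_H|\wh\psi(h^T\xi)|^2\,dh=1
\end{equation}
holds almost everywhere. The group $H$ is \emph{integrably admissible} if $H^T$ acts properly and cocompactly on an open, co-null set $\OO\subset\RR^d$, called an \emph{essential frequency support}. It is \emph{irreducibly admissible} if, in addition, $\OO$ is a single orbit.

\subsection{Compactly supported atoms}
Building on \cite{CFT}, F\"uhr and van Velthoven \cite{FV} constructed coorbit spaces $\Co(L^{p,q}_v(G))$ for all integrably admissible groups. They obtained frames and atomic decompositions $f=\sum_ic_i\pi(x_i)\psi$ from wavelets with $\wh\psi\in C_c^\infty(\OO)$. Such a wavelet cannot decay exponentially. Their paper ends with the problem of finding criteria and existence proofs for atoms that are compactly supported in space.

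The problem was open for irreducibly admissible groups as well. Currey, F\"uhr and Oussa \cite[Section 2]{CFO} point out that it is not known whether all these groups have compactly supported atoms, or even compactly supported admissible vectors. In dimension three they found atoms for all groups outside one family, which remained undecided.

\subsection{Algebraic frequency supports and temperate actions}
We solve the problem for weights of polynomial growth. The answer involves two conditions. The first is that $\OO^c$ be the zero set of a polynomial. The second is that the dual action be \emph{temperate}: for $\xi$ in a compact subset of $\OO$ and some $N$,
\begin{equation}\label{eq:tempintro}
\|h\|+\|h^{-1}\|\lesssim\Big(1+|h^T\xi|+\frac1{\dist(h^T\xi,\OO^c)}\Big)^N,\qquad h\in H.
\end{equation}
If both hold, there are atoms in $C_c^\infty(\RR^d)$ for weights of every polynomial order. Conversely, a single exponentially decaying atom for the weights of some order $s>0$, however small, forces both conditions (Theorem \ref{thm:main}).

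Properness says only that the right-hand side of \eqref{eq:tempintro} tends to infinity with the left-hand side, so it remains to decide when the growth is polynomial. If $H$ has finitely many components, this is a question of linear algebra. For a real matrix $X$, let $V_0(X)$ be the largest invariant subspace on which all eigenvalues of $X$ have real part zero. We prove that the action is temperate if and only if
\begin{equation}\tag{S}\label{eq:S}
\text{for each $X$ in the Lie algebra of $H$, either } V_0(X^T)=\RR^d\text{ or }V_0(X^T)\cap\OO=\emptyset
\end{equation}
(Theorem \ref{thm:spectral}). If $H$ is completely reducible, with any number of components, then temperateness follows from the algebraicity of $\OO^c$ (Theorem \ref{thm:reductive}).

\subsection{Related work}
\emph{Vanishing moment criteria.}
For irreducibly admissible groups, F\"uhr \cite{F1,F2} introduced vanishing moments on $\OO^c$ and produced them with a differential operator. He showed that they yield atoms if the orbit is temperately embedded. F\"uhr and Raisi Tousi \cite{FR} derived this hypothesis from estimates of the form \eqref{eq:tempintro}, which they verified for abelian and generalized shearlet groups. The three-dimensional groups are treated case by case in \cite{CFO}. Voigtlaender \cite{Vo} gave sufficient conditions for compactly supported generators in general decomposition spaces. Section \ref{sec:suff} adapts the approach of \cite{F1,F2,FR}, together with the discretization method of Feichtinger and Gr\"ochenig \cite{FG,Gr}. The cited works do not provide a converse, nor an example of a group without compactly supported atoms.

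\smallskip
\emph{Quantitative properness.}
Temperateness is analogous to \emph{sharpness} of proper actions on homogeneous spaces of reductive groups. Kassel and Tholozan \cite{KT} proved that proper cocompact actions of discrete groups on such spaces are sharp. Theorem \ref{thm:reductive} is a version of their theorem for linear actions that need not be homogeneous or discrete, and its proof by successive shortening is modelled on theirs. The result fails without reductivity. The proof of Theorem \ref{thm:spectral} is different. It combines a splitting of solvable groups in the spirit of Auslander \cite{Au} with Poincar\'e recurrence and a theorem of Miller \cite{Mi}.

\subsection{Aims and contributions}
Besides the characterization above, we answer both questions of \cite{CFO}. Every irreducibly admissible group has an admissible vector in $C_c^\infty(\RR^d)$ (Theorem \ref{thm:admissible}). It has compactly supported atoms exactly when \eqref{eq:S} holds. If \eqref{eq:S} fails, then even the unweighted spaces $\Co(L^p(G))$, $1\le p<2$, contain no non-zero compactly supported function (Theorem \ref{thm:dichotomy}). This is the case for the undecided family in dimension three.

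For non-transitive actions, \eqref{eq:calderon} is a nonlinear equation on the orbit space, and our atoms need not satisfy it. If $H$ contains an expansive matrix, we construct compactly supported atoms that do (Theorem \ref{thm:exact}). The construction borrows Nash's idea \cite{Na} of removing a positive quadratic defect at ever higher frequencies.

\subsection{Organization}
Section \ref{sec:temperate} collects the definitions and basic estimates. The characterization is proved in Section \ref{sec:atoms}, and the criteria for temperateness in Section \ref{sec:criteria}. Section \ref{sec:adm} treats admissible vectors, and Section \ref{sec:examples} contains examples.

\subsection{Notation and normalization}
The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to constants. We use $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$ and the left Haar measures $dh$ and $dg=|\det h|^{-1}dx\,dh$. A function $f$ \emph{decays exponentially} if $e^{\varepsilon|\cdot|}f\in L^1(\RR^d)$ for some $\varepsilon>0$. In that case $\wh f$ is real analytic.

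For an invertible matrix $g$, let $\jb g=\max(\|g\|,\|g^{-1}\|)$. This quantity is submultiplicative and invariant under inversion and transposition. We identify $(x,h)\in G$ with $\left(\begin{smallmatrix}h&x\\0&1\end{smallmatrix}\right)$, so that $\max(|x|,\jb h)\le\jb{(x,h)}\lesssim(1+|x|)\jb h$. We put $\omega_M(g)=\jb g^{-M}$ for $g\in G$.

\section{Temperate dual actions}\label{sec:temperate}

Throughout, $H$ is integrably admissible, an essential frequency support $\OO$ is fixed, and $L:=H^T$. Thus $\OO=LC$ for a compact set $C\subset\OO$, and $\{l\in L:lK\cap K'\ne\emptyset\}$ is compact for compact $K,K'\subset\OO$. We take $C$ to be a finite union of closed balls. Note that $0\notin\OO$, since otherwise $L$, and hence $\OO$, would be compact.

\subsection{Two gauges on the frequency support}
For $\xi\in\OO$, define
\[
\tau(\xi)=\min\{\jb l:l\in L,\ \xi\in lC\},\qquad \rho(\xi)=1+|\xi|+\dist(\xi,\OO^c)^{-1}.
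\]
Both functions have compact sublevel sets. If $g\in\GL$ preserves $\OO$, then
\begin{equation}\label{eq:rho}
\rho(g\xi)\le\jb g\,\rho(\xi).
\end{equation}

\begin{lemma}\label{lem:tau}
\begin{enumerate}[(i)]
\item If $K\subset\OO$ is compact, then $\tau(l\xi)\asymp\jb l$ for $l\in L$ and $\xi\in K$.
\item Every connected subgroup of $\GL$ that normalizes $L$ preserves $\OO$. In particular, $t\OO=\OO$ for $t>0$. Moreover, $\tau(t\xi)\lesssim\max(t,t^{-1})^\kappa\tau(\xi)$ for some $\kappa>0$.
\item Let $L_1\le L_2$ be closed groups preserving $\OO$, with $L_2/L_1$ compact. If one of them acts properly and cocompactly on $\OO$, then so does the other, and their functions $\tau$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $l\xi=l'c$ with $c\in C$, then $l'^{-1}l$ lies in a fixed compact set.

(ii) If $g$ normalizes $L$ and is close to the identity, then $gC\subset\OO$, so $g\OO=LgC\subset\OO$. A connected group is generated by each symmetric unit neighborhood, which gives the first claim. By (i), $\tau(t\xi)\asymp\tau(\xi)$ for $t\in[1/2,2]$, and iteration gives the last claim.

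(iii) The first claim follows on writing $L_2=L_1F$ with $F$ compact. If $L_1C=\OO$, then by (i) both functions $\tau$ are comparable to $\jb l$ on $lC$, for $l\in L_1$.
\end{proof}

\begin{definition}
The dual action is \emph{temperate} if $\tau\lesssim\rho^N$ on $\OO$ for some $N\ge1$. The set $\OO^c$ is \emph{algebraic} if it is the zero set of a real polynomial.
\end{definition}

By Lemma \ref{lem:tau}(i), temperateness is the same as \eqref{eq:tempintro}. For functions on $\OO$, we write
\[
[F,F'](\xi)=\int_HF(h^T\xi)\overline{F'(h^T\xi)}\,dh,\qquad \|F\|_{m,n}=\max_{|\alpha|\le m}\sup_{\OO}\rho^n|\partial^\alpha F|.
\]
The bracket is an $L$-invariant function. If a polynomial $P$ vanishes on $\OO^c$, then $\rho|P|\lesssim(1+|\xi|)^{1+\deg P}$ by the mean value theorem. Hence, for $k\ge m+n$ and a suitable $A>0$,
\begin{equation}\label{eq:Pk}
\|P^kF\|_{m,n}\lesssim\max_{|\alpha|\le m}\sup_\xi\,(1+|\xi|)^A|\partial^\alpha F(\xi)|.
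\end{equation}

\subsection{Coorbit spaces and norm estimates}
A \emph{weight of order $s\ge0$} is a continuous $v:G\to(0,\infty)$ with $v(gg')\lesssim v(g)v(g')$ and $v(g)\lesssim\jb g^s$. Then also $1/v(g)\lesssim\jb g^s$. For $p,q\in[1,\infty]$, let $Y=L^{p,q}_v(G)$ be the space with norm
\[
\|F\|_Y=\Big(\int_H\|(vF)(\cdot,h)\|_{L^p}^q\,\frac{dh}{|\det h|}\Big)^{1/q},
\]
modified as usual for $q=\infty$.

We recall the following facts from \cite[Sections 2 and 3]{FV}. The space $\SO=\mathcal F^{-1}C_c^\infty(\OO)$ contains an admissible vector $\phi$, which we fix. By continuity, $[\wh\phi,\wh\phi]=1$ on all of $\OO$. For $\eta,\eta'\in\SO$ and every $M$, one has $|W_\eta\eta'|\lesssim\omega_M$. The space $\Co(Y)$ consists of those $f$ in the anti-dual of $\SO$ for which $\|f\|_{\Co(Y)}:=\|W_\phi f\|_Y$ is finite. The map $W_\phi$ is an isometry from $\Co(Y)$ onto the Banach space $\{F\in Y:F=F*W_\phi\phi\}$, and
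\begin{equation}\label{eq:pairing}
\langle f,\eta\rangle=\int_GW_\phi f\;\overline{W_\phi\eta}\;dg,\qquad\eta\in\SO.
\end{equation}
We use \eqref{eq:pairing} to define $\langle f,\eta\rangle$ for any $\eta\in L^2(\RR^d)$ for which the integral converges absolutely.

Fix a compact unit neighborhood $V\subset G$. A family $(x_i)_{i\in I}$ in $G$ is \emph{$U$-dense} if the sets $x_iU$ cover $G$, and \emph{relatively separated} if the sets $x_iV$ have bounded overlap. The associated sequence space $Y_d$ has the norm $\|c\|_{Y_d}=\|\sum_i|c_i|1_{x_iV}\|_Y$.

\begin{definition}\label{def:atom}
A function $\psi\in L^2(\RR^d)$ is an \emph{atom of order $s$} if, for every weight $v$ of order $s$, there is a unit neighborhood $U\subset G$ with the following property. For all $p,q\in[1,\infty]$ and all $U$-dense, relatively separated families $(x_i)$:
\begin{enumerate}
\item[(A1)] the map $c\mapsto\sum_ic_i\pi(x_i)\psi$ is bounded from $Y_d$ to $\Co(Y)$ and has a bounded linear right inverse;
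\item[(A2)] $\|f\|_{\Co(Y)}\asymp\|(\langle f,\pi(x_i)\psi\rangle)_i\|_{Y_d}$ for $f\in\Co(Y)$.
\end{enumerate}
The series is required to converge weak$^*$, and in norm if $p,q<\infty$.
\end{definition}

These are the properties established in \cite[Section 3.2]{FV} for admissible $\psi\in\SO$.

\begin{lemma}\label{lem:conv}
\begin{enumerate}[(i)]
\item $\int_H\jb h^{-2d^2-1}dh<\infty$.
\item There is $M_0=M_0(d)$ such that, for $v$ of order $s$ and $M\ge s+M_0$,
\[
\int_G|F|\,\omega_M\,dg+\big\||F|*\omega_M\big\|_Y\lesssim\|F\|_Y,
\]
uniformly in $p$ and $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B$ be a compact symmetric unit neighborhood in $\GL$. Choose a maximal set of points $h_j\in H$ with $\jb{h_j}\le t$ and the sets $h_jB$ disjoint. The set $\{\jb g\le t\}$ has measure $O(t^{2d^2})$ for the Haar measure $|\det g|^{-d}\prod dg_{ij}$ of $\GL$, so there are $O(t^{2d^2})$ such points. The sets $h_j(B^2\cap H)$ cover $\{h\in H:\jb h\le t\}$, which therefore has measure $O(t^{2d^2})$.

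(ii) We have $\omega_M/v\lesssim(1+|x|)^{-M_0/2}\jb h^{-M_0/2}$. Thus (i) and H\"older's inequality bound the first term if $M_0$ is large. Minkowski's inequality gives
\[
\big\||F|*\omega_M\big\|_Y\lesssim\|F\|_Y\int_G\omega_M\,v\,\Delta_G^{1/q-1}\,dg.
\]
The modular function $\Delta_G(x,h)=|\det h|^{-1}|\det\Ad h|^{-1}$ and its reciprocal are at most $\jb h^{2d^2+d}$. So the last integral is bounded for large $M_0$.
\end{proof}

\section{Existence of compactly supported atoms}\label{sec:atoms}

This section proves the two directions of the characterization.

\subsection{Sufficient conditions}\label{sec:suff}

\begin{lemma}\label{lem:decay}
Suppose that $\tau\lesssim\rho^N$, and let $M,r$ be positive integers with $r\ge2N(M+d)$. If $\|\wh\psi\|_{r,r}<\infty$, then $|W_\phi\psi|\lesssim\omega_M$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:W}
W_\phi\psi(x,h)=|\det h|^{1/2}\int\wh\psi(\xi)\,\overline{\wh\phi(h^T\xi)}\,e^{2\pi ix\cdot\xi}\,d\xi.
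\end{equation}
The integrand is supported in $h^{-T}\supp\wh\phi$. This set has measure $O(\jb h^d)$, and $\rho\gtrsim\jb h^{1/N}$ on it by Lemma \ref{lem:tau}(i). Integration by parts gives
\[
(1+|x|)^M|W_\phi\psi(x,h)|\lesssim\jb h^{3d/2+M-r/N}\le\jb h^{-M}.\qedhere
\]
\end{proof}

The next result does not assume that $\psi$ is admissible.

\begin{proposition}\label{prop:suff}
Suppose that the dual action is temperate, and let $s\ge0$. There is an integer $r$ with the following property. If $\psi\in L^2(\RR^d)$ is such that $\wh\psi$ is smooth on $\OO$, satisfies $\|\wh\psi\|_{r,r}<\infty$, and does not vanish identically on any orbit in $\OO$, then $\psi$ is an atom of order $s$.
\end{proposition}

\begin{proof}
Fix an integer $M\ge s+M_0$ and let $r\ge2N(M+1+d)$. The kernel $K=W_\phi\psi$ is continuous, and $|K|\lesssim\omega_{M+1}$ by Lemma \ref{lem:decay}. Hence, for unit neighborhoods $U\subset V$,
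\begin{equation}\label{eq:osc}
\sup_{u\in U}|K(ug)-K(g)|\le\varepsilon(U)\,\omega_M(g),\qquad\text{where }\varepsilon(U)\to0\text{ as $U$ shrinks}.
\end{equation}
All convolutions below converge absolutely by Lemma \ref{lem:conv}. We write $\|f\|=\|f\|_{\Co(Y)}$.

\textbf{Step 1.} (A dual wavelet). By cocompactness, there is $0\le\chi\in C_c^\infty(\OO)$ such that every orbit meets $\{\chi\wh\psi\ne0\}$. The function $[\chi\wh\psi,\wh\psi]$ is smooth, positive and invariant. Define $\eta\in\SO$ by $\wh\eta=\chi\wh\psi/[\chi\wh\psi,\wh\psi]$, so that $[\wh\eta,\wh\psi]=1$. Let $K^\sharp(g)=\overline{K(g^{-1})}=W_\psi\phi(g)$. Plancherel's theorem in the variable $x$ gives
\[
W_\eta\phi*K=W_\phi\phi=K^\sharp*W_\phi\eta.
\]
For $f\in\Co(Y)$, formula \eqref{eq:pairing} gives $W_\eta f=W_\phi f*W_\eta\phi$ and $W_\psi f=W_\phi f*K^\sharp$. Therefore
\begin{equation}\label{eq:repr}
W_\phi f=W_\eta f*K=W_\psi f*W_\phi\eta,\qquad\|W_\eta f\|_Y\lesssim\|f\|\lesssim\|W_\psi f\|_Y.
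\end{equation}

\textbf{Step 2.} (Property (A1)). For $c\in Y_d$,
\[
\sum_i|c_i||K(x_i^{-1}\cdot)|\lesssim\Big(\sum_i|c_i|1_{x_iV}\Big)*\omega_M.
\]
So $F=\sum_ic_iK(x_i^{-1}\cdot)$ satisfies $\|F\|_Y\lesssim\|c\|_{Y_d}$ and $F=F*W_\phi\phi$. It is thus the transform of an element of $\Co(Y)$. By \eqref{eq:pairing} and dominated convergence, this element is $\sum_ic_i\pi(x_i)\psi$, with the required convergence.

Choose a measurable partition $(E_i)$ of $G$ with $E_i\subset x_iU$, and put $c_i(f)=\int_{E_i}W_\eta f\,dg$. Then $\sum_i|c_i(f)|1_{x_iV}\lesssim|W_\eta f|*\omega_M$, so $c:\Co(Y)\to Y_d$ is bounded. Let $Tf=\sum_ic_i(f)\pi(x_i)\psi$. By \eqref{eq:repr} and \eqref{eq:osc},
\begin{align*}
|W_\phi(f-Tf)(y)|&\le\sum_i\int_{E_i}|W_\eta f(g)|\,|K(g^{-1}y)-K(x_i^{-1}y)|\,dg\\
&\le\varepsilon(U)\,(|W_\eta f|*\omega_M)(y).
\end{align*}
Hence $T$ is invertible if $U$ is small, independently of $p$, $q$ and $(x_i)$. The map $c\circ T^{-1}$ is the right inverse.

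\textbf{Step 3.} (Property (A2)). Let $F=|W_\phi f|*\omega_M$. We have $|W_\psi f(x_i)|\lesssim F$ on $x_iV$, which gives the upper bound. By \eqref{eq:osc}, $|W_\psi f-W_\psi f(x_i)|\le\varepsilon(U)F$ on $E_i$. Together with \eqref{eq:repr}, this yields
\[
\|f\|\lesssim\|(W_\psi f(x_i))_i\|_{Y_d}+\varepsilon(U)\|f\|,
\]
and the last term is absorbed for small $U$.
\end{proof}

By Taylor's formula, $\|\wh\psi\|_{r,r}$ is finite for every Schwartz function whose Fourier transform vanishes to order $2r$ on $\OO^c$. So the proposition is a vanishing moment criterion, and the number of moments required grows linearly in $s$.

\subsection{Necessary conditions}

\begin{proposition}\label{prop:nec}
Let $s\ge0$ and $v(x,h)=\jb h^s$. Suppose that the exponentially decaying elements of $\Co(L^{1,2}_v(G))$ are dense. Then $\OO^c$ is algebraic. If $s>0$, then the dual action is temperate.
\end{proposition}

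\begin{proof}
\textbf{Step 1.} (A pointwise bound). Let $f\in L^1(\RR^d)\cap\Co(L^{1,2}_v)$ and $\xi\in\OO$. Fourier inversion in \eqref{eq:W} gives $|\wh f(\xi)\wh\phi(h^T\xi)|\le|\det h|^{-1/2}\|W_\phi f(\cdot,h)\|_{L^1}$. On the set $H(\xi)=\{h:h^T\xi\in\supp\wh\phi\}$ we have $\jb h\asymp\tau(\xi)$. Squaring and integrating over this set, we obtain
\begin{equation}\label{eq:point}
\tau(\xi)^{2s}|\wh f(\xi)|^2\lesssim\int_{H(\xi)}\jb h^{2s}\|W_\phi f(\cdot,h)\|_{L^1}^2\frac{dh}{|\det h|}\le\|f\|^2_{\Co(L^{1,2}_v)}.
\end{equation}
The integral tends to zero as $\tau(\xi)\to\infty$. Since $\OO$ is dense, $\wh f$ vanishes on $\OO^c$.

\textbf{Step 2.} (Algebraicity). For exponentially decaying $f\in\Co(L^{1,2}_v)$, let $\sum_nP_{f,n}$ be the Taylor series of $\wh f$ at $0$, with $P_{f,n}$ homogeneous of degree $n$. All $P_{f,n}$ vanish on $\OO^c$, because $\OO^c$ is a cone by Lemma \ref{lem:tau}(ii).

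Let $\xi\in\OO$. Some element of $\SO$ has Fourier transform equal to $1$ at $\xi$. By density and \eqref{eq:point}, there is an exponentially decaying $f\in\Co(L^{1,2}_v)$ with $\wh f(\xi)\neq0$. As $t\mapsto\wh f(t\xi)$ is real analytic, $P_{f,n}(\xi)\ne0$ for some $n$. Thus $\OO^c$ is the common zero set of all $P_{f,n}$. By Hilbert's basis theorem, it is the zero set of a finite sum $P=\sum_j|P_{f_j,n_j}|^2$.

\textbf{Step 3.} (Temperateness). Let $s>0$, fix $f$ and $n$, and let $\xi\in\OO$ with $|\xi|=1$. For $0<t\le1$ and $t'\in[t/2,t]$, Taylor's formula, \eqref{eq:point} and Lemma \ref{lem:tau}(ii) give
\[
\Big|\sum_{k\le n}(t')^kP_{f,k}(\xi)\Big|\lesssim t^{-\kappa s}\tau(\xi)^{-s}+t^{n+1}.
\]
All norms on polynomials of degree at most $n$ in $t'/t$ are equivalent, so $t^n|P_{f,n}(\xi)|$ obeys the same bound. The choice $t=\tau(\xi)^{-s/(n+1+\kappa s)}$ gives $|P_{f,n}(\xi)|\lesssim t$. Hence $P(\xi)\lesssim\tau(\xi)^{-\delta}$ for some $\delta>0$.

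By the {\L}ojasiewicz inequality \cite[Section 2.6]{BCR}, $P$ dominates a power of $\dist(\cdot,\OO^c)$ on the unit sphere. So $\tau(\xi)\lesssim\rho(\xi)^N$ for $|\xi|=1$ and some $N$. For general $\xi\in\OO$, we have $\max(|\xi|,|\xi|^{-1})\le\rho(\xi)$. Lemma \ref{lem:tau}(ii) and \eqref{eq:rho} then give $\tau(\xi)\lesssim\rho(\xi)^{\kappa+2N}$.
\end{proof}

\subsection{Characterization}

\begin{theorem}\label{thm:main}
Let $H\le\GL$ be integrably admissible with essential frequency support $\OO$. The following are equivalent:
\begin{enumerate}[(i)]
\item For every $s\ge0$, there is an atom of order $s$ in $C_c^\infty(\RR^d)$.
\item For some $s>0$, there is an exponentially decaying atom of order $s$.
\item The set $\OO^c$ is algebraic and the dual action is temperate.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). If $\psi$ is as in (ii), then by (A1) the finite linear combinations of the $\pi(x_i)\psi$ are dense in $\Co(L^{1,2}_v)$ for $v=\jb h^s$. Proposition \ref{prop:nec} gives (iii).

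Assume (iii), and let $P$ be a polynomial with zero set $\OO^c$. Choose $\theta\in C_c^\infty(\RR^d)$ with $\wh\theta\ne0$ on $C$, and put $\wh\psi=P^{2r}\wh\theta$. Then $\psi\in C_c^\infty(\RR^d)$, and $\|\wh\psi\|_{r,r}<\infty$ by \eqref{eq:Pk}. Proposition \ref{prop:suff} gives (i).
\end{proof}

\section{Criteria for temperateness}\label{sec:criteria}

This section concerns only the action of $L$ on $\OO$. We use the following theorem of Miller \cite{Mi}. \emph{If $f:(t_0,\infty)\to\RR$ is first-order definable, with parameters, in the real field expanded by all power functions $t\mapsto t^\alpha$, $\alpha\in\RR$, then $|f(t)|\le t^N$ for some $N$ and all large $t$.} In particular, this applies to semialgebraic functions.

\subsection{Groups with finitely many components}
Every real matrix has a real Jordan decomposition $X=X_e+X_h+X_n$ into commuting parts, which are real polynomials in $X$. Here $X_e$ is semisimple with imaginary spectrum, $X_h$ is diagonalizable over $\RR$, and $X_n$ is nilpotent. We have $\ker X\subset\ker X_h=V_0(X)$. If $\fr l$ denotes the Lie algebra of $L$, condition \eqref{eq:S} therefore reads
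\[
X\in\fr l,\quad\xi\in\OO,\quad X_h\xi=0\qquad\Longrightarrow\qquad X_h=0.
\]

\begin{theorem}\label{thm:spectral}
Suppose that $H$ has finitely many components. Then the dual action is temperate if and only if \eqref{eq:S} holds.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:tau}(iii), we may assume that $L$ is connected.

\textbf{Step 1.} (Necessity). Suppose that $X\in\fr l$, $X_h\ne0$ and $X_h\xi_0=0$ with $\xi_0\in\OO$. The operators $\operatorname{ad}X_e$ and $\operatorname{ad}X_n$ are Jordan components of $\operatorname{ad}X$, so they preserve $\fr l$. Thus $n_t=\exp t(X_e+X_n)$ normalizes $L$, and it preserves $\OO$ by Lemma \ref{lem:tau}(ii). For $t\ge1$ and some $c>0$,
\begin{equation}\label{eq:nt}
n_t\xi_0=e^{tX}\xi_0,\qquad\det n_t=1,\qquad\jb{n_t}\lesssim t^d,\qquad\jb{e^{tX}}\ge e^{ct}.
\end{equation}
Hence $\rho(n_t\xi_0)\lesssim t^d$ and $\tau(n_t\xi_0)\gtrsim e^{ct}$, so the action is not temperate. From now on we assume \eqref{eq:S}.

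\textbf{Step 2.} (Reduction to a triangular group). A Levi subgroup of $L$ is linear, so it has finite center. Its Iwasawa decomposition, together with the radical, yields a closed, connected, solvable, cocompact subgroup $S_0\le L$. Let $B$ be the identity component of the real Zariski closure of $S_0$. We denote Lie algebras by the corresponding German letters, and use the following facts on solvable algebraic groups \cite[\S\S7, 8, 10, 19]{Bo}.
\begin{itemize}
\item $B=(T\times A)\ltimes U$, where $T$ is a compact torus, $A$ is the identity component of a split torus, and $U$ is unipotent.
\item $AU$ is semialgebraic and triangularizable with positive diagonal, and $\exp:\fr a+\fr u\to AU$ is bijective.
\item $[\fr b,\fr b]=[\fr s_0,\fr s_0]\subset\fr s_0\cap\fr u$.
\item Every semisimple element of $\fr b$ is conjugate under $U$ to an element of $\fr t+\fr a$.
\end{itemize}
Let $p:\fr b\to\fr a$ be the projection along $\fr t+\fr u$, and write $p:B\to\fr a$ also for the corresponding homomorphism. By the last fact, $Z_h$ is conjugate under $U$ to $p(Z)$ for every $Z\in\fr b$.

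By the third fact, $B$ normalizes $S_0$. So $B$ preserves $\OO$, by Lemma \ref{lem:tau}(ii) applied to $S_0$. Put $S=TS_0\cap AU$. Then $TS_0=T\ltimes S$, so $S$ is closed, connected and cocompact in $TS_0$. By Lemma \ref{lem:tau}(iii), $S$ acts properly and cocompactly on $\OO$, and it suffices to show that this action is temperate.

The group $AU/[B,B]$ is the vector group $(\fr a+\fr u)/[\fr b,\fr b]$, and $S$ is the preimage of a linear subspace. Hence $S$ is normal in $AU$, the group $U_S=S\cap U=\exp(\fr s\cap\fr u)$ is algebraic, and $AU/U_S$ is a vector group. The set $\OO=AUC$ is semialgebraic, and so is the function $\rho$.

Let $\fr a_S=p(\fr s)=p(\fr s_0)$. We claim that
\begin{equation}\label{eq:star}
Z\in\fr b,\quad p(Z)\in\fr a_S,\quad Z\xi=0\text{ for some }\xi\in\OO\qquad\Longrightarrow\qquad p(Z)=0.
\end{equation}
Indeed, choose $X\in\fr s_0$ with $p(X)=p(Z)$. Then $X_h$ is conjugate under $U$ to $Z_h$, and $Z_h\xi=0$. So $X_h$ has a zero in $\OO$, and \eqref{eq:S} gives $X_h=0$. Thus $p(Z)=0$.

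\textbf{Step 3.} (Unipotent flows have no drift). Since $S$ acts properly and cocompactly, there is $\chi\in C_c^\infty(\OO)$ with $\int_S\chi(s^{-1}\xi)\,ds=1$ on $\OO$. The smooth map
\[
\beta:\OO\to\fr a_S,\qquad\beta(\xi)=\int_S\chi(s^{-1}\xi)\,p(s)\,ds
\]
satisfies $\beta(s\xi)=p(s)+\beta(\xi)$ for $s\in S$. We claim that, for every $\varepsilon>0$,
\begin{equation}\label{eq:drift}
|\beta(e^E\xi)-\beta(\xi)|\le\varepsilon|E|+c_\varepsilon,\qquad E\in\fr u,\ \xi\in\OO.
\end{equation}

Fix $E\in\fr u$. Conjugation by $e^{tE}$ preserves $S$ and $p$. So $e^{tE}$ induces a flow on the compact metrizable space $S\backslash\OO$, and $\gamma(\xi)=d\beta_\xi(E\xi)$ descends to a continuous function on this space. We show that $\gamma$ vanishes at every recurrent point.

Suppose that $s_ke^{t_kE}\xi\to\xi$ with $s_k\in S$ and $t_k\to\infty$. The orbit $AU\xi$ is semialgebraic. It is therefore locally closed at some point \cite[Section 2.8]{BCR}, and by homogeneity at every point. So the orbit map is open onto its image, and there are $b_k\in AU$ tending to the identity such that $b_ks_ke^{t_kE}$ fixes $\xi$. Elements of $\fr a+\fr u$ have real spectrum, so the stabilizer of $\xi$ is $\exp\fr z$, where $\fr z=\{Z\in\fr a+\fr u:Z\xi=0\}$. Apply the quotient homomorphism
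\[
AU\to(\fr a+\fr u)/(\fr s+\fr z).
\]
It shows that the class of $t_kE$ tends to $0$. Hence $E=X+Z$ with $X\in\fr s$ and $Z\in\fr z$. Now $p(Z)=-p(X)\in\fr a_S$, so $p(X)=0$ by \eqref{eq:star}. Therefore $\gamma(\xi)=d\beta_\xi(X\xi)=p(X)=0$.

By Poincar\'e recurrence, $\gamma$ has integral zero for every invariant probability measure on $S\backslash\OO$. Every weak$^*$ limit of averages over orbit segments of length tending to infinity is such a measure. Consequently,
\[
\sup_{\xi\in\OO}|\beta(e^{tE}\xi)-\beta(\xi)|=\sup_{\xi\in\OO}\Big|\int_0^t\gamma(e^{t'E}\xi)\,dt'\Big|=o(|t|),\qquad|t|\to\infty.
\]
If $(E_j)$ is a basis of $\fr u$, then $\exp(\sum_jt_jE_j)\in U_S\prod_je^{t_jE_j}$. As $\beta$ is $U_S$-invariant, \eqref{eq:drift} follows by adding the estimates for the $E_j$.

\textbf{Step 4.} (Comparison with a split group). Choose a linear map $J:\fr a_S\to\fr u$ with $Z+JZ\in\fr s$ for all $Z\in\fr a_S$, and let $S'=\exp(\fr a_S)U_S$. Computing in $AU/U_S$, we see that
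\[
g=e^Zu\ \longmapsto\ s=e^{JZ}g\qquad(Z\in\fr a_S,\ u\in U_S)
\]
is a bijection from $S'$ onto $S$, with $p(s)=Z$. Since $\beta(s\xi)=Z+\beta(\xi)$, estimate \eqref{eq:drift} gives
\[
|\beta(g\xi)-\beta(\xi)|\ge\tfrac12|Z|-c.
\]
Suppose that $\xi\in C$ and that $g\xi$ lies in a given compact subset of $\OO$. Then $Z$ is bounded, so $s\xi$ lies in a compact subset of $\OO$. By properness, $\jb s$ is bounded, and hence so is $\jb g$. Therefore
\[
f(t)=\sup\{\jb g:g\in S',\ \rho(g\xi)\le t\text{ for some }\xi\in C\}
\]
is finite for all large $t$.

In a basis that diagonalizes $\fr a$, the group $\exp(\fr a_S)$ is parametrized by monomials with real exponents. So Miller's theorem applies to the increasing function $f$, and $\jb g\lesssim\rho(g\xi)^N$ for $g\in S'$ and $\xi\in C$. The matrices $g$ and $e^Z$ have the same eigenvalues, and $JZ$ is nilpotent. Hence
\[
\jb{e^{JZ}}\lesssim(1+|Z|)^d\lesssim(1+\log\jb g)^d.
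\]
By \eqref{eq:rho}, we get $\jb g\lesssim(1+\log\jb g)^{dN}\rho(s\xi)^N$, and thus $\jb g\lesssim\rho(s\xi)^{2N}$. Finally, $\jb s\lesssim\jb g^2\lesssim\rho(s\xi)^{4N}$ for $s\in S$ and $\xi\in C$.
\end{proof}

\subsection{Completely reducible groups}
The group $H$ is \emph{completely reducible} if every invariant subspace of $\RR^d$ has an invariant complement. The same is then true of $L$.

\begin{theorem}\label{thm:reductive}
If $H$ is completely reducible and $\OO^c$ is algebraic, then the dual action is temperate.
\end{theorem}

\begin{proof}
The real Zariski closure of $L$ preserves $\OO$ and is completely reducible. By Mostow's theorem \cite{Mo}, it is closed under adjoints for some inner product. We use this inner product, which changes $\jb\cdot$ and $\rho$ by bounded factors. The identity component $R$ is semialgebraic and has a Cartan decomposition $R=K\exp\fr p=(\exp\fr p)K$, with $K$ orthogonal and $\fr p$ consisting of symmetric matrices. Passing to a subgroup of finite index, we assume that $L\le R$.

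\textbf{Step 1.} (Moving bounded factors to the right). We claim that for $b,l\in R$,
\begin{equation}\label{eq:move}
bl=klb'\quad\text{for some $k\in K$ and $b'\in R$ with }\jb{b'}\le\sqrt d\,\jb b.
\end{equation}
Write $l=k_1e^Z$ with $Z\in\fr p$. Take an Iwasawa decomposition $R=KAU$ with $Z$ in the closed positive chamber, and write $bk_1=k_2q$ with $q\in AU$. Then $\jb q=\jb b$ and $bl=k_2k_1^{-1}lb'$, where $b'=e^{-Z}qe^Z$. In an orthonormal eigenbasis of $Z$, with eigenvalues $z_i$, the entry $(q^{\pm1})_{ij}$ vanishes unless $z_i\ge z_j$. Conjugation multiplies this entry by $e^{z_j-z_i}$. So it does not increase the Hilbert--Schmidt norm of $q^{\pm1}$, which proves \eqref{eq:move}.

\textbf{Step 2.} (Shortening). Define the $K$-invariant function
\[
\Phi(\xi)=\min\{\log\jb g:g\in R,\ \xi\in gC\},\qquad\xi\in\OO.
\]
Let $B=\{g\in R:\jb g\le e\sqrt d\}$. The set $F=\{l\in L:lC\cap BC\ne\emptyset\}$ is compact.

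Let $l\in L$ and $c\in C$. If $\Phi(lc)\le1$, then $l\in F$. Otherwise $lc\in e^ZKC$ for some $Z\in\fr p$ with $\|Z\|=\Phi(lc)>1$. The element $b=\exp(-Z/\|Z\|)$ satisfies $\jb b=e$ and $\Phi(blc)\le\Phi(lc)-1$. Write $bl=klb'$ as in \eqref{eq:move}, and $b'c=l_1c_1$ with $l_1\in L$ and $c_1\in C$. Then $l_1\in F$ and
\[
\Phi(ll_1c_1)=\Phi(blc)\le\Phi(lc)-1.
\]
After $n\le\Phi(lc)$ such steps, we reach $ll_1\cdots l_n\in F$ with all $l_j\in F$. Thus $\log\jb l\lesssim1+\Phi(lc)$.

The function $t\mapsto\sup\{e^{\Phi(\xi)}:\rho(\xi)\le t\}$ is finite because $e^\Phi\le\tau$. It is semialgebraic, hence polynomially bounded. So $\Phi\lesssim1+\log\rho$, and the action is temperate.
\end{proof}

Together with Proposition \ref{prop:nec} for $s=0$ and Theorem \ref{thm:main}, this gives the following.

\begin{corollary}
Let $H$ be completely reducible. If $\OO^c$ is algebraic, there are atoms of every order in $C_c^\infty(\RR^d)$. Otherwise, there is no exponentially decaying atom, even of order $0$.
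\end{corollary}

\section{Compactly supported admissible vectors}\label{sec:adm}

We now impose the Calder\'on condition, first for transitive actions and then for groups containing an expansive matrix.

\subsection{Irreducibly admissible groups}

\begin{theorem}\label{thm:admissible}
Let $H$ be irreducibly admissible. There is a polynomial $D$ with zero set $\OO^c$ such that, for some $c>0$ and all $\psi\in L^2(\RR^d)$,
\begin{equation}\label{eq:DM}
[\wh\psi,\wh\psi]\equiv c\int_{\OO}|\wh\psi(\xi)|^2\,|D(\xi)|^{-1/2}\,d\xi.
\end{equation}
In particular, $H$ has an admissible vector in $C_c^\infty(\RR^d)$.
\end{theorem}

\begin{proof}
Choose a basis $X_1,\dots,X_n$ of $\fr l$. Let $Q=(\operatorname{tr}X_iX_j)_{i,j}$, let $M(\xi)$ be the matrix with columns $X_j\xi$, and put
\[
D(\xi)=\det\begin{pmatrix}Q&M(\xi)^T\\M(\xi)&0\end{pmatrix}.
\]
Then $D(\xi)\neq0$ if and only if $M(\xi)$ is onto and $Q$ is non-degenerate on $\ker M(\xi)$. The first condition says that $L\xi$ is open, that is, $\xi\in\OO$. In that case $\ker M(\xi)$ is the Lie algebra of a compact group, and the trace form is negative definite on it. So $D$ has zero set $\OO^c$.

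The form $Q$ is $\Ad$-invariant, and $M(l\xi)=lM(\xi)\Ad(l)^{-1}$. Hence
\[
D(l\xi)=(\det l)^2(\det\Ad l)^{-2}D(\xi).
\]
It follows that the measure $d\nu=|D|^{-1/2}d\xi$ on $\OO$ satisfies
\[
\int F(l\xi)\,d\nu(\xi)=|\det\Ad l|^{-1}\int F\,d\nu.
\]
Transposition maps $dh$ to a right Haar measure on $L$. So the image of $dh$ under $h\mapsto h^T\xi_0$, where $\xi_0\in\OO$, is a Radon measure with the same transformation law. Two such measures on a homogeneous space are proportional, which proves \eqref{eq:DM}. If $0\ne\theta\in C_c^\infty(\RR^d)$ and $\wh\psi=D\wh\theta$, then \eqref{eq:DM} is finite and positive. So a multiple of $\psi$ is admissible.
\end{proof}

The set $\OO=\{D\ne0\}$ has finitely many components and the stabilizers are compact. Hence $H$ has finitely many components, and Theorem \ref{thm:spectral} applies.

\begin{theorem}\label{thm:dichotomy}
Let $H$ be irreducibly admissible.
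\begin{enumerate}[(i)]
\item If \eqref{eq:S} holds, there are admissible atoms of every order in $C_c^\infty(\RR^d)$.
\item If \eqref{eq:S} fails and $1\le p<2$, then $\Co(L^p(G))$ contains no non-zero exponentially decaying function.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Use Theorem \ref{thm:spectral} and the proof of Theorem \ref{thm:main} with $P=D$. Then normalize by means of \eqref{eq:DM}.

(ii) Suppose that $f\ne0$ is such a function. Convolution with a non-zero element of $C_c^\infty(\RR^d)$ preserves these properties, so we may assume that $f$ is a Schwartz function. Let $\sigma_1,\dots,\sigma_d$ be the singular values of $h$. Bounding $\wh f$ and $\wh\phi$ in \eqref{eq:W} by multiples of $(1+|\xi|)^{-2d}$, we get
\begin{align*}
|W_\phi f(x,h)|&\lesssim\prod_j\sigma_j^{1/2}\int_\RR\frac{dt}{(1+|t|)^2(1+\sigma_j|t|)^2}\\
&\lesssim\prod_j\min(\sigma_j,\sigma_j^{-1})^{1/2}\le\jb h^{-1/2}.
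\end{align*}
Let $\delta=1-p/2>0$. By Plancherel's theorem and Lemma \ref{lem:tau}(i),
\begin{equation}\label{eq:gain}
\int_\OO|\wh f|^2\tau^\delta\,d\xi\asymp\int_G|W_\phi f|^2\jb h^\delta\,dg\lesssim\int_G|W_\phi f|^p\,dg<\infty.
\end{equation}

Take $X$, $\xi_0$ and $n_t$ as in \eqref{eq:nt}, and let $B$ be a compact unit neighborhood in the identity component of $L$. The set $B\xi_0$ has positive measure, since the orbit is open. For large $t$, the set $E_t=t^{-d-1}n_tB\xi_0$ lies in the unit ball, and $|E_t|\asymp t^{-d(d+1)}$. For $b\in B$,
\[
n_tb\xi_0=(n_tbn_t^{-1})\,e^{tX}\xi_0,\qquad n_tbn_t^{-1}\in L,\qquad\jb{n_tbn_t^{-1}}\lesssim t^{2d}.
\]
So $\tau\gtrsim e^{ct/2}$ on $E_t$, by Lemma \ref{lem:tau}.

The function $|\wh f|^2$ is real analytic and non-zero. By the Weierstrass preparation theorem, it is locally a unit times a monic polynomial in one suitable coordinate. Hence there is $\sigma>0$ such that $\{|\xi|\le1:|\wh f(\xi)|^2\le\lambda\}$ has measure $O(\lambda^\sigma)$. For a fixed large $A$ and all large $t$, we thus have $|\wh f|^2\ge t^{-A}$ on half of $E_t$. The left-hand side of \eqref{eq:gain} is then at least a constant times $t^{-A-d(d+1)}e^{\delta ct/2}$. Letting $t\to\infty$ gives a contradiction.
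\end{proof}

In \cite{CFO,FR}, atoms are defined as the elements of the Feichtinger--Gr\"ochenig class $\mathcal B_w$, for a polynomially bounded control weight $w$. The theorem also decides existence in that sense. In case (i), $W_\psi\psi=K*K^\sharp$ can be made to decay faster than any prescribed power of $\jb g$. In case (ii), one uses the inclusion $\mathcal B_w\subset\Co(L^1(G))$.

\subsection{Groups containing an expansive matrix}
A matrix is \emph{expansive} if all its eigenvalues have modulus greater than one.

\begin{theorem}\label{thm:exact}
Suppose that $\OO^c$ is algebraic, the dual action is temperate, and $H$ contains an expansive matrix. For all $s\ge0$ and $k\in\mathbb N$, there is an admissible atom of order $s$ in $C_c^k(\RR^d)$.
\end{theorem}

\begin{proof}
Let $\tau\lesssim\rho^N$, and let $r\ge N(d^2+1)$ be an integer. We construct $\psi$, supported in the unit ball, with $\|\wh\psi\|_{r,r}<\infty$ and $[\wh\psi,\wh\psi]=1$ on $\OO$. Such a function is of class $C^{r-d-1}$, and for large $r$ it is an atom of order $s$ by Proposition \ref{prop:suff}.

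Choose $a\in H$ with $\|a^{-1}\|\le1/2$, and let $b=a^T$. Define $\Lambda F=c_0\,F\circ b^{-1}$, with $c_0=\Delta_H(a)^{-1/2}$, so that $[\Lambda F,\Lambda F']=[F,F']$. The operator $\Lambda$ is bounded for $\|\cdot\|_{r,r}$, say with norm at most $2^\sigma$, $\sigma\geq0$. Fix an integer $m>20(\sigma+r)$.

\textbf{Step 1.} (Almost orthogonality). Let $\Omega\subset\OO$ be a finite union of closed balls containing $\supp\wh\phi$, and write $|u|_\mu=\|u\|_{C^\mu(\Omega)}$. Since $L\Omega=\OO$, we have $|u|_0=\sup_\OO|u|$ for invariant $u$. We claim that for a sufficiently large integer $n\ge r$,
\begin{equation}\label{eq:orth}
\big|[\Lambda^kF,F']\big|_\mu\lesssim2^{-mk}\|F\|_{\mu,n}\|F'\|_{\mu,n},\qquad k\ge0,\ 0\le\mu\le m.
\end{equation}
Indeed, by temperateness, the derivatives of order at most $\mu$ of $\xi\mapsto F(b^{-k}l\xi)\overline{F'(l\xi)}$ are bounded on $\Omega$ by a constant times
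\[
(\jb{b^{-k}l}\jb l)^{m-n/N}\|F\|_{\mu,n}\|F'\|_{\mu,n}.
\]
Now $\jb{b^{-k}l}\jb l\ge\max(2^k,\jb l)\ge2^{k/2}\jb l^{1/2}$. For large $n$, this absorbs the factor $c_0^k$, and Lemma \ref{lem:conv}(i) gives \eqref{eq:orth}. The same argument on other compact sets shows that the bracket is of class $C^\mu$ on $\OO$.

\textbf{Step 2.} (Truncation). Let $P$ be a polynomial with zero set $\OO^c$. Let $\chi\in C_c^\infty(\RR^d)$ be supported in the unit ball and equal to $1$ near $0$. For $\lambda\ge1$ and $F\in C^m(\RR^d)$ with $\supp F\subset\supp\wh\phi$, put
\[
T_\lambda F=P^{m+n}\cdot\Big(\big(P^{-m-n}F\big)*\lambda^d\wh\chi(\lambda\,\cdot)\Big).
\]
The inverse Fourier transform of $T_\lambda F$ is supported in the ball of radius $\lambda$. The Schwartz function $\wh\chi$ has integral $1$, and all its higher moments vanish. Hence \eqref{eq:Pk} and Taylor's formula give
\begin{equation}\label{eq:trunc}
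\|T_\lambda F\|_{\mu,n}\lesssim\lambda^\mu\|F\|_\infty\quad(\mu\le m),\qquad\|T_\lambda F-F\|_{0,n}\lesssim\lambda^{-m}\|F\|_{C^m}.
\end{equation}

\textbf{Step 3.} (Iteration). Let $k_0$ be a large integer, and put
\[
k_j=4^jk_0,\qquad\lambda_j=2^{k_j},\qquad\delta_0=1,\qquad\delta_j=\lambda_j^{-m/10}\quad(j\ge1).
\]
Then $\delta_{j+1}\le\delta_j/4$. The constants below do not depend on $j$ or $k_0$. We construct functions $F_j$ such that, with $\Psi_j=\sum_{i<j}\Lambda^{k_i}F_i$ and $e_j=1-[\Psi_j,\Psi_j]$,
\begin{equation}\label{eq:ind}
|e_j-\delta_j|_0\le\delta_j/2,\qquad\|F_i\|_{\mu,n}\lesssim\delta_i^{1/2}\lambda_i^\mu\quad(i<j,\ \mu\le m).
\end{equation}
This holds for $j=0$. Assuming it for $j$, define
\[
R_j=(e_j-\delta_{j+1})^{1/2}\,\wh\phi,\qquad F_j=T_{\lambda_j}R_j.
\]
Since $e_j$ is invariant, $[R_j,R_j]=e_j-\delta_{j+1}$. Moreover, $\|R_j\|_\infty\le(2\delta_j)^{1/2}\|\wh\phi\|_\infty$. So \eqref{eq:trunc} gives the second bound of \eqref{eq:ind} for $i=j$, with a constant independent of the earlier steps.

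By \eqref{eq:orth},
\[
|e_j|_m\lesssim1+\Big(\sum_{i<j}\lambda_i^m\Big)^2\lesssim\lambda_j^{m/2}.
\]
The function $u=(e_j-\delta_{j+1})/\delta_j$ takes values in $[1/4,3/2]$. The chain rule and the interpolation inequalities $|u|_\mu\lesssim|u|_0^{1-\mu/m}|u|_m^{\mu/m}$ therefore give $|\sqrt u|_m\lesssim1+|u|_m$. Thus $\|R_j\|_{C^m}\lesssim\delta_j^{-1/2}\lambda_j^{m/2}$, and by \eqref{eq:trunc},
\[
\|F_j-R_j\|_{0,n}\lesssim\delta_j^{-1/2}\lambda_j^{-m/2}.
\]
We also have $\|F_j\|_{0,n}+\|R_j\|_{0,n}\lesssim\delta_j^{1/2}$. Apply \eqref{eq:orth} with $\mu=0$ to the identity
\[
e_{j+1}-\delta_{j+1}=[R_j,R_j]-[F_j,F_j]-2\operatorname{Re}\sum_{i<j}[\Lambda^{k_j-k_i}F_j,F_i].
\]
This yields
\[
|e_{j+1}-\delta_{j+1}|_0\lesssim\lambda_j^{-m/2}+\lambda_j^{-3m/4}\lesssim\lambda_0^{-m/10}\,\delta_{j+1},
\]
because $\delta_{j+1}=\lambda_j^{-2m/5}$. For large $k_0$, this completes the induction.

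\textbf{Step 4.} (Passing to the limit). For $j\ge1$, we have $\|\Lambda^{k_j}F_j\|_{r,r}\lesssim\lambda_j^{\sigma+r-m/20}$, which is summable. So $\Psi_j$ converges in $\|\cdot\|_{r,r}$, and hence in $L^2(\RR^d)$, to a function $\wh\psi$. The inverse Fourier transform of $\Lambda^{k_j}F_j$ is supported in $a^{-k_j}\{|x|\le2^{k_j}\}$, which lies in the unit ball. Thus $\psi$ is supported in the unit ball. By temperateness, Lemma \ref{lem:conv}(i) and the choice of $r$, the bracket is continuous for $\|\cdot\|_{0,r}$. Since $e_j\to0$, we obtain $[\wh\psi,\wh\psi]=1$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

We first record cases in which the criteria are immediate.

\begin{example}
Let $H$ have finitely many components. If $\fr l$ contains $X_h$ for every $X\in\fr l$, then \eqref{eq:S} holds, because stabilizers are compact. This covers all algebraic groups. If $H$ is abelian and irreducibly admissible, then $\ker X_h$ is $L$-invariant, so it equals $\RR^d$ as soon as it meets $\OO$. This recovers the existence result of \cite{FR} for abelian groups.

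If $H$ is generated by an expansive matrix $A$ and $\OO=\RR^d\setminus\{0\}$, then $|(A^T)^j\xi|$ grows or decays geometrically as $j\to\pm\infty$, so the action is temperate. For every $k$, Theorem \ref{thm:exact} yields a single function $\psi\in C_c^k(\RR^d)$ with
\[
\sum_{j\in\mathbb Z}|\wh\psi((A^T)^j\xi)|^2=1,\qquad\xi\ne0.
\]
It can be chosen as an atom of any prescribed order for the associated coorbit spaces, which include the anisotropic Besov spaces \cite[Section 6]{FV}.
\end{example}

The next two examples show that neither condition in Theorem \ref{thm:main}(iii) implies the other.

\begin{example}
The group
\[
H=\left\{b\begin{pmatrix}1&t&u\\0&e^u&0\\0&0&1\end{pmatrix}:b\ne0,\ t,u\in\RR\right\}
\]
has a simply transitive dual action on $\OO=\{\xi_1\ne0\}$. In terms of matrix units, its Lie algebra contains $X=E_{22}+E_{13}$. The space $V_0(X^T)=\{\xi_2=0\}$ meets $\OO$, so \eqref{eq:S} fails. Thus $H$ has admissible vectors in $C_c^\infty(\RR^3)$, but no non-zero compactly supported function belongs to $\Co(L^p(G))$ for any $p\in[1,2)$.

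The same argument, with $X=E_{22}-\nu_1E_{13}$, applies to the whole family (2.l) of \cite[Theorem 2.1]{CFO}. That theorem provides compactly supported atoms for all other irreducibly admissible groups in dimension three. So the groups in (2.l) are exactly the exceptions.
\end{example}

\begin{example}
Let $H=\{\diag(a,b,ab):a,b>0\}$ and
\[
\OO_1=\{\xi_1\ne0,\ (\xi_2,\xi_3)\ne0\},\qquad\OO_2=\{\xi_2\ne0,\ (\xi_1,\xi_3)\ne0\}.
\]
If $\xi$ and $h^T\xi$ lie in a compact subset of $\OO_1$, then $a\asymp1$, and consequently $b\asymp1$. Every orbit in $\OO_1$ meets $\{|\xi_1|=1,\ \xi_2^2+\xi_3^2=1\}$. So $\OO_1$, and by symmetry $\OO_2$, is an essential frequency support. The two sets agree on the plane $\xi_3=0$, and the closed half-spaces bounded by this plane are invariant. Hence
\[
\OO_3=(\OO_1\cap\{\xi_3\ge0\})\cup(\OO_2\cap\{\xi_3\le0\})
\]
is a third essential frequency support. All three actions are temperate by Theorem \ref{thm:spectral}. For $\OO_1$ and $\OO_2$, Theorem \ref{thm:exact} gives compactly supported admissible atoms of every order. On the other hand,
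\[
\OO_3^c=\{\xi_1=0,\ \xi_3\ge0\}\cup\{\xi_2=0,\ \xi_3\le0\}
\]
is not algebraic, so there are no compactly supported atoms for $\OO_3$.

This is why we regard $\OO$ as part of the data. The example is at variance with the uniqueness assertion in \cite[Section 2.2]{FVV} and with the parameter range stated for these diagonal groups in \cite[Section 2.1]{FV}. We have used neither. The argument in \cite{FVV} needs properness on $\OO_1\cup\OO_2$, which fails because $\diag(1/n,n,1)$ maps $(1,1/n,1)$ to $(1/n,1,1)$.
\end{example}

Finally, Theorem \ref{thm:admissible} does not extend to all integrably admissible groups, even in the plane.

\begin{example}
Let $\Gamma\le\mathrm{SL}(2,\RR)$ be a non-abelian Schottky group. Its limit set in the projective line is a Cantor set of measure zero, and $\Gamma$ acts properly and cocompactly on the complement. So $H^T=\RR^*\Gamma$ defines an integrably admissible group, for which $\OO^c$ is a Cantor set of lines.

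Let $\psi\ne0$ be compactly supported. No non-zero homogeneous polynomial vanishes on $\OO^c$, so $\wh\psi$ does not vanish identically on some line $\ell_0\subset\OO^c$. The function $\Theta(\RR\xi)=\int_\RR|\wh\psi(t\xi)|^2\,dt/|t|$ is then bounded below near $\ell_0$. Every $\Gamma$-orbit accumulates at $\ell_0$. Therefore the Calder\'on integral, which is a multiple of $\sum_{\gamma\in\Gamma}\Theta(\gamma\RR\xi)$, diverges on $\OO$. This group has no compactly supported admissible vector.
\end{example}

\section*{Conclusion and outlook}
For polynomial weights, there are exactly two obstructions to compactly supported atoms: a complement $\OO^c$ that is not algebraic, and a dual action that is not temperate. We have decided the second for groups with finitely many components, and shown that it adds nothing to the first for completely reducible groups.

Three questions are left open. We do not know whether Theorem \ref{thm:main}(ii) may be weakened to $s=0$ in general, as it may for irreducibly admissible and for completely reducible groups. We also do not know whether the expansive matrix in Theorem \ref{thm:exact} is needed. Lastly, we have no spectral description of temperateness for groups that have infinitely many components and are not completely reducible.

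\begin{thebibliography}{99}

\bibitem{Au} L. Auslander, \emph{An exposition of the structure of solvmanifolds. I}, Bull. Amer. Math. Soc. 79 (1973).

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{CFO} B. Currey, H. F\"uhr and V. Oussa, \emph{A classification of continuous wavelet transforms in dimension three}, Appl. Comput. Harmon. Anal. 46 (2019); arXiv:1610.07739.

\bibitem{CFT} B. Currey, H. F\"uhr and K. Taylor, \emph{Integrable wavelet transforms with abelian dilation groups}, J. Lie Theory 26 (2016).

\bibitem{FG} H. G. Feichtinger and K. Gr\"ochenig, \emph{Banach spaces related to integrable group representations and their atomic decompositions. I}, J. Funct. Anal. 86 (1989).

\bibitem{F1} H. F\"uhr, \emph{Coorbit spaces and wavelet coefficient decay over general dilation groups}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1208.2196.

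\bibitem{F2} H. F\"uhr, \emph{Vanishing moment conditions for wavelet atoms in higher dimensions}, Adv. Comput. Math. 42 (2016); arXiv:1303.3135.

\bibitem{FR} H. F\"uhr and R. Raisi Tousi, \emph{Simplified vanishing moment criteria for wavelets over general dilation groups, with applications to abelian and shearlet dilation groups}, Appl. Comput. Harmon. Anal. 43 (2017); arXiv:1407.0824.

\bibitem{FV} H. F\"uhr and J. T. van Velthoven, \emph{Coorbit spaces associated to integrably admissible dilation groups}, J. Anal. Math. 144 (2021); arXiv:1903.11528.

\bibitem{FVV} H. F\"uhr, J. T. van Velthoven and F. Voigtlaender, \emph{On wavelet coorbit spaces associated to different dilation groups}, arXiv:2411.08416.

\bibitem{Gr} K. Gr\"ochenig, \emph{Describing functions: atomic decompositions versus frames}, Monatsh. Math. 112 (1991).

\bibitem{KT} F. Kassel and N. Tholozan, \emph{Sharpness of proper and cocompact actions on reductive homogeneous spaces}, arXiv:2410.08179.

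\bibitem{Mi} C. Miller, \emph{Expansions of the real field with power functions}, Ann. Pure Appl. Logic 68 (1994).

\bibitem{Mo} G. D. Mostow, \emph{Self-adjoint groups}, Ann. of Math. 62 (1955).

\bibitem{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954).

\bibitem{Vo} F. Voigtlaender, \emph{Structured, compactly supported Banach frame decompositions of decomposition spaces}, arXiv:1612.08772.

\end{thebibliography}

\end{document}
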